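\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LS}{\mathfrak{LimSup}}
\newcommand{\LI}{\mathfrak{LimInf}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Universality of Persistence\\ of Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a polynomial of degree $2n$ whose coefficients are i.i.d.\ variables of mean zero and variance one, multiplied by a regularly varying sequence of index $\alpha/2$, where $\alpha>-1$. A theorem of Ghosal and Mukherjee states that it has no real zero with probability $n^{-2(b_\alpha+b_0)+o(1)}$. Here $b_\alpha$ is the persistence exponent of the stationary Gaussian process with covariance $\sech((t-s)/2)^{\alpha+1}$. We give a short proof from classical tools. The upper bound is a single exponential Markov inequality, and the lower bound is a telescoping sum. The original statement needs one correction: for bounded coefficients, the first few weights can force a real zero. We show that the asymptotic formula holds unless the probability is exponentially small, and so we prove it in every case in which it is true.
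\end{abstract}

\section{Introduction}

Let $\xi_0,\xi_1,\dots$ be i.i.d.\ real random variables with $\E\xi_i=0$ and $\Var\xi_i=1$. Let $R:\{0,1,\dots\}\to(0,\infty)$ satisfy $R(0)=1$ and vary regularly with index $\alpha>-1$, meaning that $R(\lfloor\mu i\rfloor)/R(i)\to\mu^\alpha$ for every $\mu>0$. Our subject is the polynomial
\[
Q_n(x):=\sum_{i=0}^n a_ix^i,\qquad a_i:=\sqrt{R(i)}\,\xi_i,
\]
and, for even $n$, its persistence probability $p_n:=\P(Q_n\text{ has no real zero})$. Write $Y^{(\alpha)}$ for the centered stationary Gaussian process with covariance $\sech((t-s)/2)^{\alpha+1}$, and put
\begin{equation}\label{eq:b}
b_\alpha:=-\lim_{T\to\infty}\frac1T\log\P\big(Y^{(\alpha)}_t\le0\text{ for all }t\in[0,T]\big).
\end{equation}
Slepian's inequality and subadditivity show that this limit exists \cite[Lemma 1.1]{DM}.

\begin{thm}\label{thm:main}
Under the assumptions above, exactly one of the following holds.
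\begin{enumerate}
\item[\rm(I)] $\displaystyle\lim_{n\to\infty}-\frac{\log p_{2n}}{\log n}=2b_\alpha+2b_0$.
\item[\rm(II)] There is $c>0$ such that $p_{2n}\le e^{-cn}$ for all large $n$.
\end{enumerate}
If $R$ is nonincreasing, and in particular if $R\equiv1$, then {\rm(I)} holds for every law of $\xi_0$. If the support of $\xi_0$ is unbounded or contains $0$, then {\rm(I)} holds for every $R$.
\end{thm}

\begin{remark}\label{rem:counter}
Theorem 1.1 of Ghosal and Mukherjee \cite{GM} asserts (I) without exception, but (II) does occur. Let the $\xi_i$ be random signs, let $R(1)=16$, and let $R(i)=1$ for $i\neq1$. At $x=\pm\frac12$ the linear term of $Q_n$ has modulus $2$, and the other terms together have modulus less than $\frac32$. Hence $Q_n$ changes sign, and $p_n=0$ for all $n\ge2$.

Pure powers are affected too. Take random signs and $R(i)=i^\alpha$ for $i\ge1$, with $\alpha\ge64$. At $x=\pm2^{-\alpha/4}$ the cubic term has modulus $(9/8)^{\alpha/4}>6$, and the others contribute at most $1+\sum_{i\ne3}i^22^{-i}<6$. So $p_n=0$ for $n\ge4$.

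Since (II) contradicts (I), Theorem~\ref{thm:main} gives the conclusion of \cite{GM} for every choice of $R$ and $\xi_0$ for which that conclusion is true. Section~\ref{sec:liminf} also gives a deterministic criterion for (I).
\end{remark}

For $R\equiv1$, Poonen and Stoll \cite[Section 9.1]{PS} conjectured that $p_{2n}$ decays with a universal exponent. Dembo, Poonen, Shao and Zeitouni \cite{DPSZ} proved (I) in this case when all moments are finite, by strong approximation with a Gaussian polynomial. Dembo and Mukherjee \cite{DM} proved (I) for Gaussian coefficients and regularly varying $R$, subject to a mild condition on $R(i+1)/R(i)$. The value $b_0=3/16$ was found by Poplavskyi and Schehr \cite{PoS}. The closest work is \cite{GM}, which contains the only earlier argument we know of that assumes just two moments.

We keep the basic decomposition of \cite{GM}. The coefficients are cut into blocks $[m,Mm)$ with $M$ fixed, each block is assigned a window of values of $x$ where it dominates, and the central limit theorem is applied to one block at a time. The idea of weighing the cost of a very large block against an a priori bound on $b_\alpha$ is also from \cite{GM}. From \cite{DPSZ} we take summation by parts, the integral representation of $Y^{(\alpha)}$ (in the form given in \cite{DM}), the comparison with the Ornstein--Uhlenbeck process, and the use of a Cameron--Martin shift with H\"older's inequality (see also \cite{AD}). Prescribing the first and last few coefficients is likewise a device of \cite{DPSZ,GM}.

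The simplification lies in how the blocks are combined. For the upper bound, the selection algorithm of \cite{GM} is replaced by Markov's inequality for a sum of independent variables. For the lower bound, the estimates for each block on each of five regions of the line are replaced by one inequality that telescopes. We need no chaining estimates, no strong approximation and no continuity theorem for persistence exponents, and we use no result of \cite{GM}. When $R\equiv1$ the proof also covers infinite-variance laws in the domain of attraction of the normal law (Remark~\ref{rem:doa}).

\section{Proof Ideas}

From now on $n$ is even. As in \cite{GM}, we treat separately the two bounds
\[
\LS:\ \limsup_{n\to\infty}\frac{\log p_n}{\log n}\le-2b_\alpha-2b_0,
\qquad
\LI:\ \liminf_{n\to\infty}\frac{\log p_n}{\log n}\ge-2b_\alpha-2b_0 .
\]
Reversing the coefficients exchanges $|x|\le1$ with $|x|\ge1$ and in effect replaces $\alpha$ by $0$. So we describe only $|x|\le1$, and we put $\beta=(\alpha+1)/2$.

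\medskip\noindent\textbf{Idea of $\LS$.}
There are about $\log n/\log M$ blocks. Each is nearly positive on its own window with probability about $M^{-2b_\alpha}$. If $Q_n>0$, then in every window either this happens or some other block is large there. A block whose partial sums are $Z$ times their usual size is felt in about $\log Z/(\beta\log M)$ windows. It therefore saves a factor of about $Z^{2b_\alpha/\beta}$. Since $b_\alpha\le\beta$ and $\E Z^2$ is bounded, the expected saving is harmless.

\medskip\noindent\textbf{Idea of $\LI$.}
Let $w(m)$ be the standard deviation of $a_0+\dots+a_{m-1}$. We require of each block that
\[
\sum_{m\le i<Mm}a_ix^i\ \ge\ w(Mm)|x|^{Mm}-w(m)|x|^m\qquad\text{for all }x\in[-1,1].
\]
This still has probability about $M^{-2b_\alpha}$. The right sides telescope, so no interaction between blocks has to be estimated. It remains to start the sum with finitely many well chosen coefficients, and to join the two ends of the polynomial with the middle coefficients. Each of these costs only a constant factor. Alternative (II) occurs exactly when the sum cannot be started.

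\section{Upper Bound}

\subsection{Fixing the notation}\label{sec:notation}

We use three standard properties of regularly varying sequences \cite[Sections 1.3, 1.5, 1.9]{BGT}:
\begin{equation}\label{eq:rv}
\frac{R(j)}{R(i)}\to\mu^\alpha\ \text{ if }i\to\infty,\ \frac ji\to\mu\in(0,\infty);
\qquad
\sum_{i<m}R(i)\sim\frac{mR(m)}{\alpha+1};
\qquad
R(i)=i^{\alpha+o(1)}.
\end{equation}

\noindent\textbf{The two ends.}
The symbols $F(x)=\sum_i c_ix^i$, $w$, $\beta$, $b$ refer to either row of this table.
\[
\begin{array}{l|cccc}
 & F(x) & w(m)^2 & \beta & b\\ \hline
\text{lower end} & Q_n(x) & \sum_{i<m}R(i) & (\alpha+1)/2 & b_\alpha\\[2pt]
\text{upper end} & R(n)^{-1/2}x^nQ_n(1/x) & m & 1/2 & b_0
\end{array}
\]
Statements involving these symbols are meant for both ends. In both cases $w\ge1$, and $w$ varies regularly with index $\beta$.

Slepian's inequality says that if two centered Gaussian vectors have the same variances, the one with entrywise larger covariances is at least as likely to lie above any given vector. It extends to continuous processes through finite grids. Now $\sech(t/2)^{2\beta}\ge e^{-\beta|t|}$, which is the covariance of $e^{-\beta t}B(e^{2\beta t})$ for a standard Brownian motion $B$. Also $\P(B\ge0\text{ on }[1,e^{2\beta T}])=\pi^{-1}\arcsin e^{-\beta T}$. Therefore
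\begin{equation}\label{eq:bbeta}
0\le b\le\beta .
\end{equation}

\noindent\textbf{A norm.}
For a polynomial $f=\sum f_ix^i$, let $\|f\|:=\max_{\pm}\max_j|\sum_{i\le j}(\pm1)^if_i|$. If all terms of $f$ have degree in $[l,r]$, summation by parts gives
\begin{equation}\label{eq:abel}
|f(x)|\le\|f\|\,|x|^l\quad(|x|\le1),\qquad |f(x)|\le2\|f\|\,|x|^r\quad(|x|\ge1).
\end{equation}
If the $f_i$ are independent and centered, Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\|f\|^2\le8\sum_i\E f_i^2 .
\end{equation}

\noindent\textbf{Blocks.}
Fix $\eps\in(0,\frac12)$. Let $M$ be an integer that is sufficiently large in terms of $\eps$ and $\alpha$, and set
\[
\lambda:=M^{\eps\beta},\qquad J:=[M^{\eps-1},M^{-\eps}],\qquad\theta:=2(1-2\eps)b .
\]
Write $F_I(x):=\sum_{i\in I}c_ix^i$. The \emph{block} at scale $m$ is $F_{[m,Mm)}$, and its \emph{window} is the set $\{\pm e^{-u/m}:u\in J\}$. Define
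\[
Z(m):=\frac{\|F_{[m,Mm)}\|}{w(Mm)},\qquad
\cA(m):=\big\{F_{[m,Mm)}\ge-\lambda w(m)\text{ on its window}\big\}.
\]
We say that a statement holds \emph{for intermediate $m$} if there are $m_*\in\mathbb N$ and $\eta\in(0,\frac13)$, independent of $n$, such that it holds whenever $m\ge m_*$ and $Mm\le\eta n$. Equivalently, it holds eventually along every sequence with $m\to\infty$ and $m/n\to0$.

Given such $m_*$ and $\eta$, choose a starting scale $m_1\ge m_*$ that does not depend on $n$. Put $m_0:=0$ and $m_k:=M^{k-1}m_1$ for $k\ge1$. Let $K$ be the largest integer with $m_{K+1}\le\eta n$, so that $K=\log n/\log M+O(1)$. We abbreviate
\[
w_k:=w(m_k),\qquad F_k:=F_{[m_k,m_{k+1})},\qquad Z_k:=\|F_k\|/w_{k+1}.
\]
For $1\le k\le K$, window $k$ means the window of $F_k$. The polynomials $F_0,\dots,F_K$ of the two ends use disjoint sets of the $\xi_i$, so they are all independent.

\subsection{Proof of \texorpdfstring{$\LS$}{LimSup}}

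We need the following facts about one block. They are proved in Section~\ref{sec:block}.

\begin{lem}\label{lem:block}
If $M$ is large enough, then for intermediate $m$:
\begin{enumerate}
\item[\rm(i)] $M^\beta/2\le w(Mm)/w(m)\le2M^\beta$;
\item[\rm(ii)] $\E Z(m)^2\le16$ and $\P(Z(m)>\lambda/5)\le5e^{-\lambda^2/50}$;
\item[\rm(iii)] $\P(\cA(m))\le M^{-\theta+\eps}$.
\end{enumerate}
\end{lem}

The variables $-\xi_i$ satisfy the same hypotheses as the $\xi_i$, so it suffices to bound $\P(Q_n>0\text{ on }\R)$. Take $m_1=m_*$. For $0\le l\le K$ and $1\le k\le K$ with $k\ne l$, say that $F_l$ \emph{disturbs} window $k$ if
\[
|F_l(x)|>5^{-|k-l|}\lambda w_k\quad\text{for some $x$ in window }k .
\]
Let $N_l$ be the number of windows that $F_l$ disturbs. It is a function of $F_l$ alone.

\medskip\noindent\textbf{Step I: a bound on $N_l$.}
Let $d\ge1$. On $[-1,1]$ we have $|F_l(x)|\le Z_lw_{l+1}|x|^{m_l}$, by \eqref{eq:abel}. If $F_l$ disturbs window $l+d$, Lemma~\ref{lem:block}(i) therefore gives, for large $M$,
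\[
Z_l>\frac\lambda5\Big(\frac{M^\beta}{10}\Big)^{d-1}\ge\frac\lambda5\,M^{(1-\eps)\beta(d-1)} .
\]
On window $l-d$ we have $|x|^{m_l}\le\exp(-M^{d-1+\eps})\le\exp(-dM^\eps)$, and $w_{l+1}/w_{l-d}\le(4M^{2\beta})^d$. If $F_l$ disturbs that window, then for large $M$,
\[
Z_l>\lambda\Big(\frac{\exp(M^\eps)}{20M^{2\beta}}\Big)^d\ge\lambda M^{\beta d/\eps}.
\]
Thus $N_l=0$ unless $Z_l>\lambda/5\ge1$, and in that case
\[
N_l\le1+\Big(\frac1{1-\eps}+\eps\Big)\frac{\log Z_l}{\beta\log M}.
\]
By \eqref{eq:bbeta}, it follows that on $\{Z_l>\lambda/5\}$,
\begin{equation}\label{eq:N}
M^{\theta N_l}\le M^\theta Z_l^\gamma,\qquad\text{where }\gamma:=2(1-2\eps)\Big(\frac1{1-\eps}+\eps\Big)<2 .
\end{equation}

\noindent\textbf{Step II: counting windows.}
Let $K':=\lfloor(1-\eps)K\rfloor$. On window $k\le K'$ we have $|x|\le e^{-1/m_{k+1}}$. There the remaining terms of $F$ satisfy
\[
|F_{[m_{K+1},n]}(x)|\le\Delta:=\exp(-M^{\eps K})\sum_{i\le n}|c_i| .
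\]
The quantity $M^{\eps K}$ is of order $n^\eps$, and $\sum_{i\le n}\E|c_i|$ grows at most polynomially. So $\P(\Delta>1)$ decays faster than every power of $n$.

Suppose that $Q_n>0$ on $\R$ and $\Delta\le1$. If window $k\le K'$ is not disturbed, then on that window
\[
F_k\ge F-\sum_{l\ne k}5^{-|k-l|}\lambda w_k-1\ge-\tfrac12\lambda w_k-1\ge-\lambda w_k ,
\]
so $\cA(m_k)$ occurs. Hence
\[
T:=N_0+\sum_{k=1}^K\big(\mathbf 1_{\cA(m_k)}+N_k\big)\ \ge\ K' .
\]

\noindent\textbf{Step III: Markov's inequality.}
The $K+1$ summands of $T$ are independent. For $k\ge1$, \eqref{eq:N} and Lemma~\ref{lem:block}(iii) give
\[
\E M^{\theta(\mathbf 1_{\cA(m_k)}+N_k)}\le1+M^\theta\,\P(\cA(m_k))+M^{2\theta}\,\E[Z_k^\gamma;Z_k>\lambda/5]\le3M^\eps .
\]
Indeed, by H\"older's inequality and Lemma~\ref{lem:block}(ii), the third term is at most $16M^{2\theta}(5e^{-\lambda^2/50})^{1-\gamma/2}$, which is less than $1$ for large $M$. Moreover $\E M^{\theta N_0}$ is bounded in $n$, by \eqref{eq:N} and \eqref{eq:doob}. Therefore
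\[
\P(T\ge K')\le CM^{-\theta K'}(3M^\eps)^K
\]
with $C$ independent of $n$. The variables $T$ of the two ends are independent, so
\[
\limsup_{n\to\infty}\frac{\log\P(Q_n>0\text{ on }\R)}{\log n}
\le-2(1-\eps)(1-2\eps)(b_\alpha+b_0)+2\eps+\frac{2\log3}{\log M}.
\]
Letting $M\to\infty$ and then $\eps\to0$ proves $\LS$. \qed

\subsection{Proof of Lemma~\ref{lem:block}}\label{sec:block}

Let $W(s):=B(s^{2\beta})$, and define
\[
X_M(u):=\int_1^Me^{-us}\,dW(s),\qquad S_m^\pm(s):=\frac1{w(m)}\sum_{0\le i<ms}(\pm1)^ic_i .
\]
The next two lemmas serve both halves of the theorem. Their proofs are in Section~\ref{sec:support}.

\begin{lem}\label{lem:clt}
Fix $M$ and let $m\to\infty$. At the upper end, assume also that $m/n\to0$. Then $(S_m^+,S_m^-)$ converges in law, for the uniform norm on $[0,M]$, to a pair $(W^+,W^-)$ of independent copies of $W$. In a coupling where this convergence is almost sure,
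\begin{equation}\label{eq:conv}
\sup_{u\ge0}\ e^u\,\Big|\frac{F_{[m,Mm)}(\pm e^{-u/m})}{w(m)}-X_M^\pm(u)\Big|\to0\quad\text{a.s.},
\end{equation}
where $X_M^\pm$ is built from $W^\pm$.
\end{lem}

\begin{lem}\label{lem:gauss}
Fix $\eps\in(0,\frac12)$. As $M\to\infty$,
\begin{align}
\P(X_M\ge-\lambda\text{ on }J)&=M^{-\theta/2+o(1)},\label{eq:g1}\\
\P\big(X_M(u)\ge M^\beta e^{-Mu}-\tfrac12e^{-u}\text{ for all }u\ge0\big)&\ge M^{-b-2\beta\eps-o(1)}.\label{eq:g2}
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $m\to\infty$ with $m/n\to0$. Part (i) holds because $w(Mm)/w(m)\to M^\beta$. The moment bound in (ii) follows from \eqref{eq:doob}, since eventually $\sum_{i<Mm}\E c_i^2\le2w(Mm)^2$. By Lemma~\ref{lem:clt}, $Z(m)$ converges in law to
\[
M^{-\beta}\max_\pm\max_{1\le s\le M}|W^\pm(s)-W^\pm(1)| .
\]
By the reflection principle, this is at least $y$ with probability at most $4e^{-y^2/2}$. That completes (ii). Finally, \eqref{eq:conv} gives $\limsup\P(\cA(m))\le\P(X_M\ge-\lambda\text{ on }J)^2$, and (iii) follows from \eqref{eq:g1}.
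\end{proof}

\section{Lower Bound}

\subsection{Fixing the notation}

We keep the notation of Section~\ref{sec:notation}, and add $\sigma_n:=(\sum_{i<n}R(i))^{1/2}$ and the event
\[
\cB(m):=\big\{Z(m)\le\lambda\big\}\cap\big\{F_{[m,Mm)}(x)\ge w(Mm)|x|^{Mm}-w(m)|x|^m\text{ for all }|x|\le1\big\}.
\]
Let $\Sigma$ be the support of the law of $\xi_0$. Call an integer $m\ge1$ a \emph{seed} for $R$ if there are $s_0,\dots,s_{m-1}\in\Sigma$ with
\begin{equation}\label{eq:seed}
\sum_{i<m}\sqrt{R(i)}\,s_ix^i>\Big(\sum_{i<m}R(i)\Big)^{1/2}|x|^m\qquad\text{for all }|x|\le1 .
\end{equation}

\subsection{Proof of \texorpdfstring{$\LI$}{LimInf}}\label{sec:liminf}

The following propositions deal with the blocks, the middle coefficients and the extreme coefficients. They are proved in Sections~\ref{sec:p1}--\ref{sec:p3}.

\begin{ppn}\label{ppn:block}
If $M$ is large enough, then $\P(\cB(m))\ge M^{-2b-5\beta\eps}$ for intermediate $m$.
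\end{ppn}

\begin{ppn}\label{ppn:middle}
For all $c,C>0$ there is $\kappa>0$ with the following property. For all large $n$ and all integers $1\le l\le n/3$ and $2n/3\le r<n$, with probability at least $\kappa$,
\begin{equation}\label{eq:middle}
\sum_{i=l}^ra_ix^i\ge\sigma_n\big(C\min(|x|^l,|x|^r)-c\max(|x|^l,|x|^r)\big)\qquad\text{for all }x\in\R .
\end{equation}
\end{ppn}

\begin{ppn}\label{ppn:seed}
There are arbitrarily large seeds for $R$ in each of these cases:
\begin{enumerate}
\item[\rm(a)] $\P(Q_N>0\text{ on }\R)=e^{-o(N)}$ along some sequence of even $N\to\infty$;
\item[\rm(b)] $R$ is nonincreasing;
\item[\rm(c)] $\Sigma$ contains $0$ or is unbounded above.
\end{enumerate}
\end{ppn}

We first prove $\LI$ assuming that $R$ has arbitrarily large seeds.

\medskip\noindent\textbf{Step I: telescoping.}
Fix $\eps$ and a large $M$. Choose $m_*$ and $\eta$ that work at both ends in Lemma~\ref{lem:block} and Proposition~\ref{ppn:block}. At the lower end let $m_1\ge m_*$ be a seed for $R$. At the upper end let $m_1\ge m_*$ be a seed for the constant sequence $1$, which exists by Proposition~\ref{ppn:seed}(b). For a large constant $C_0$, put
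\[
\cB_0:=\big\{\|F_0\|<C_0\big\}\cap\big\{F_0(x)>w_1|x|^{m_1}\text{ for all }|x|\le1\big\}.
\]
This is an open condition on the vector $(c_i)_{i<m_1}$. At the lower end that vector is $(\sqrt{R(i)}\xi_i)_{i<m_1}$, and at the upper end it converges in law to $(\xi_i)_{i<m_1}$. So \eqref{eq:seed} shows that $\liminf_n\P(\cB_0)>0$ at both ends.

Let $\mathcal E:=\cB_0\cap\cB(m_1)\cap\dots\cap\cB(m_K)$. By independence, and since $M^K\le n$,
\begin{equation}\label{eq:PE}
\P(\mathcal E)\ge\P(\cB_0)\,n^{-2b-5\beta\eps}.
\end{equation}
On $\mathcal E$ we add up the defining inequalities. With $m:=m_{K+1}$, this gives
\begin{equation}\label{eq:tele}
F_{[0,m)}(x)>w(m)|x|^m\ \text{ for all }|x|\le1,\qquad
\|F_{[0,m)}\|\le C_0+\lambda\sum_{k=1}^Kw_{k+1}\le(C_0+2\lambda)w(m).
\end{equation}
The last step uses $w_{k+1}\ge2w_k$, which follows from Lemma~\ref{lem:block}(i).

\medskip\noindent\textbf{Step II: joining the ends.}
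Let $l$ and $n-r$ be the values of $m_{K+1}$ at the lower and the upper end respectively. Both lie in $(\eta n/M,\eta n]$. By \eqref{eq:rv}, both $\sigma_l$ and $\sqrt{(n-r)R(n)}$ are then within constant factors of $\sigma_n$. Put
\[
U(x):=\sum_{i<l}a_ix^i,\qquad V(x):=\sum_{r<i\le n}a_ix^i .
\]
Thus $U=F_{[0,l)}$ at the lower end, and $V(x)=\sqrt{R(n)}\,x^nF_{[0,n-r)}(1/x)$ at the upper end. Suppose that $\mathcal E$ occurs at both ends. Since $n$ is even, \eqref{eq:tele} and \eqref{eq:abel} give constants $c,C>0$, independent of $n$, such that
\begin{align*}
U(x)&>c\sigma_n|x|^l, & |V(x)|&\le C\sigma_n|x|^r &&\text{for }|x|\le1,\\
V(x)&>c\sigma_n|x|^r, & |U(x)|&\le C\sigma_n|x|^l &&\text{for }|x|\ge1.
\end{align*}
If \eqref{eq:middle} also holds with these constants, then adding the three parts shows that $Q_n>0$ on $\R$. The three events involve disjoint sets of coefficients. So by \eqref{eq:PE} and Proposition~\ref{ppn:middle}, there is $c'>0$ such that for large $n$,
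\[
p_n\ge c'\,n^{-2b_\alpha-2b_0-5(\alpha+2)\eps/2}.
\]
As $\eps$ is arbitrary, $\LI$ follows. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Alternatives (I) and (II) exclude each other, because $b_\alpha$ and $b_0$ are finite. We proved $\LS$ in all cases, and $\LI$ when $R$ has arbitrarily large seeds. Replacing every $\xi_i$ by $-\xi_i$ does not change $p_n$. If (II) fails, then after this replacement if necessary, case (a) of Proposition~\ref{ppn:seed} applies, and so (I) holds. Cases (b) and (c) give the remaining assertions in the same way.
\end{proof}

The proof shows that (I) holds if and only if $R$ has arbitrarily large seeds for $\Sigma$ or for $-\Sigma$.

\subsection{Proof of Proposition~\ref{ppn:block}: the blocks}\label{sec:p1}

Let $m\to\infty$ with $m/n\to0$. The polynomial inequality in $\cB(m)$ is trivial at $x=0$. At $x=\pm e^{-u/m}$ it reads
\[
e^u\,\frac{F_{[m,Mm)}(\pm e^{-u/m})}{w(m)}\ge\frac{w(Mm)}{w(m)}\,e^{-(M-1)u}-1 .
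\]
Use the coupling of Lemma~\ref{lem:clt}, and suppose that both $X_M^+$ and $X_M^-$ satisfy the event in \eqref{eq:g2}. That event leaves a margin of $\frac12$. So by \eqref{eq:conv} and $w(Mm)/w(m)\to M^\beta$, the inequality above eventually holds for all $u\ge0$. Together with Lemma~\ref{lem:block}(ii), this gives
\[
\liminf\P(\cB(m))\ge M^{-2b-4\beta\eps-o(1)}-5e^{-\lambda^2/50},
\]
where $o(1)$ refers to $M\to\infty$. For large $M$ the right side exceeds $M^{-2b-5\beta\eps}$. \qed

\subsection{Proof of Proposition~\ref{ppn:middle}: the middle coefficients}\label{sec:p2}

Let $H(x):=\sum_{i=l}^ra_ix^i$. Let $g(x)$ be $C\sigma_n$ times the average of $x^i$ over the even $i\in[n/3,2n/3]$. Then $g(x)\ge C\sigma_n\min(|x|^l,|x|^r)$. Each signed partial sum of the coefficients of $H-g$ is a difference of two such sums for $Q_{n-1}-g$. Hence \eqref{eq:abel} gives
\[
|H(x)-g(x)|\le4\|Q_{n-1}-g\|\max(|x|^l,|x|^r),
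\]
and \eqref{eq:middle} holds as soon as $\|Q_{n-1}-g\|<c\sigma_n/4$.

For either sign, the partial sum over $i<ns$ of the coefficients of $g/\sigma_n$ converges uniformly to $\phi(s):=C\min\{1,(3s-1)_+\}$. Lemma~\ref{lem:clt} at the lower end, with $m=n$ and $s\in[0,1]$, now gives
\[
\liminf_{n\to\infty}\P\big(\|Q_{n-1}-g\|<c\sigma_n/4\big)\ge\P\Big(\max_{[0,1]}|W-\phi|<c/4\Big)^2 .
\]
This is positive, because Wiener measure charges every uniform neighborhood of a continuous function that vanishes at $0$. \qed

\subsection{Proof of Proposition~\ref{ppn:seed}: the extreme coefficients}\label{sec:p3}

If $\Sigma$ is unbounded above, every $m$ is a seed: fix $s_1,\dots,s_{m-1}$ and take $s_0$ large. In the other cases we find $\delta>0$ and, for arbitrarily large even $N$, points $s_0,\dots,s_N\in\Sigma$ with
\begin{equation}\label{eq:margin}
f(x):=\sum_{i\le N}\sqrt{R(i)}\,s_ix^i>\delta N\sqrt{R(N)}\,|x|^N\qquad\text{for all }|x|\le1 .
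\end{equation}
Since $\sigma_{N+1}=o(N\sqrt{R(N)})$, this makes $N+1$ a seed for large $N$. Fix $s^-<0<s^+$ in $\Sigma$. By \eqref{eq:rv}, the ratios $R(i)/R(N)$ with $N/2\le i\le N$ are bounded away from zero.

\smallskip\noindent\emph{Case (a).}
Let $\rho:=\P(\xi_0<0)>0$. By Hoeffding's inequality, outside an event of exponentially small probability, $\xi_i<0$ for at least $\rho N/8$ even indices $i\in[N/2,N]$. So for large $N$ in the given sequence, some vector in $\Sigma^{N+1}$ has this property and also gives $f>0$ on $\R$. Change those negative entries to $s^+$. Each change increases $f(x)$ by at least $s^+\sqrt{R(i)}\,|x|^N$ on $[-1,1]$, and \eqref{eq:margin} follows.

\smallskip\noindent\emph{Case (b).}
Write $N=2j$, $D:=s^+-s^-$ and $k:=\lfloor s^+j/(2D)\rfloor\le\lfloor j/2\rfloor$. Start with all $s_i=s^+$, and change $k$ entries with odd index in $(j,2j)$ to $s^-$. On $[-1,0]$ the initial polynomial is positive, being an alternating sum with nonincreasing terms and an even last index. There the changes add at least $Dk\sqrt{R(N)}|x|^N$. On $[0,1]$ the initial polynomial exceeds $s^+j\sqrt{R(j)}x^j\ge2Dk\sqrt{R(j)}x^j$, and the changes remove at most $Dk\sqrt{R(j)}x^j$. On both intervals $f(x)>Dk\sqrt{R(N)}|x|^N$, which gives \eqref{eq:margin}.

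\smallskip\noindent\emph{Case (c) with $0\in\Sigma$.}
Take $s_i=s^+$ for even $i$ and $s_i=0$ for odd $i$. \qed

\section{Supporting Lemmas}\label{sec:support}

\subsection{Proof of Lemma~\ref{lem:clt}}

We use the functional Lindeberg theorem \cite[Theorem VIII.3.33]{JS}. Suppose that a triangular array of independent centered variables satisfies Lindeberg's condition, and that the variance of its partial sum process converges pointwise to a continuous function $v$. Then that process converges in law to $B\circ v$, uniformly on compact intervals.

Apply this to $c_i/w(m)$, $i<Mm$, separately for even and for odd $i$. By \eqref{eq:rv}, each of the two variance functions tends to $s^{2\beta}/2$. At the lower end this uses $R(i+1)/R(i)\to1$, and at the upper end it uses $R(n-i)/R(n)\to1$ uniformly in $i<Mm$. Again by \eqref{eq:rv}, the largest single variance tends to $0$. Since the $\xi_i$ are i.i.d.\ with finite variance, Lindeberg's condition follows. The even and odd processes are independent, and $S_m^\pm$ are their sum and difference. This proves the first assertion. Skorokhod's representation theorem provides the coupling.

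For $u\ge0$, let $\nu_u$ be the probability measure on $[1,M]$ with $\nu_u((s,M])=e^{-u(s-1)}$ for $1\le s<M$. Summation and integration by parts give
\[
e^u\,\frac{F_{[m,Mm)}(\pm e^{-u/m})}{w(m)}=\int\big(S_m^\pm-S_m^\pm(1)\big)\,d\nu_u,
\qquad
e^uX_M^\pm(u)=\int\big(W^\pm-W^\pm(1)\big)\,d\nu_u .
\]
So the supremum in \eqref{eq:conv} is at most $2\sup_{[1,M]}|S_m^\pm-W^\pm|$. \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}

For an interval $I$, let $X_I(u):=\int_Ie^{-us}\,dW(s)$, and put $X:=X_{[0,\infty)}$. For $u,v>0$ we have $\Cov(X(u),X(v))=\Gamma(2\beta+1)(u+v)^{-2\beta}$. Hence $t\mapsto X(e^{-t})$, normalized to unit variance, has the law of $Y^{(2\beta-1)}$. By \eqref{eq:b}, symmetry and stationarity,
\begin{equation}\label{eq:X}
\P(X\ge0\text{ on }J)=M^{-\theta/2+o(1)} .
\end{equation}

\noindent\textbf{Two reflection bounds.}
Let $I$ have left endpoint $t$. Fix $v\ge0$ with $\tau^2:=\Var X_I(v)<\infty$. The process $s\mapsto X_{[t,s]}(v)$, $s\in I$, is a time-changed Brownian motion run for total time $\tau^2$. For $u\ge v$, integration by parts as in the previous proof shows that $e^{(u-v)t}X_I(u)$ is an average of its values. So for $y>0$ the reflection principle gives
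\begin{gather}
\P\Big(\sup_{u\ge v}|X_I(u)|>y\Big)\le2e^{-y^2/(2\tau^2)},\label{eq:r1}\\
\P\big(X_I(u)\ge-ye^{-(u-v)t}\text{ for all }u\ge v\big)\ge\P(\tau|B(1)|\le y)\ge\tfrac12\min(1,y/\tau).\label{eq:r2}
\end{gather}

\noindent\textbf{A shift of bounded cost.}
Assume $\lambda^2\ge2$. For $M^\eps\le s\le M$, let $G_s:=s^\beta(W(s)-W(1))/(s^{2\beta}-1)$. Then $\Var G_s\le2$ and $\Cov(X_M(u),G_s)\ge s^\beta e^{-us}$. Put
\[
G:=6G_{M^\eps}+3G_{M^{1-\eps}}+G_M,\qquad h(u):=\Cov(X_M(u),G).
\]
Then $\Var G\le200$, and for all $u\ge0$,
\begin{equation}\label{eq:h}
h(u)\ge2\lambda\,\mathbf 1_{\{u\le M^{-\eps}\}}+\frac{M^\beta}{\lambda}\,\mathbf 1_{\{u\le M^{\eps-1}\}}+M^\beta e^{-Mu}.
\end{equation}
The Cameron--Martin formula states that $\P(X_M+h\in A)=\E[e^{G-\Var G/2};X_M\in A]$ for every measurable set $A$ of paths. H\"older's inequality with exponent $q=\sqrt{\log M}$ then gives
\begin{equation}\label{eq:cm}
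\P(X_M+h\in A)\le e^{100q}\,\P(X_M\in A)^{1-1/q}=M^{o(1)}\,\P(X_M\in A)^{1-o(1)} .
\end{equation}

\noindent\textbf{Proof of \eqref{eq:g1}.}
We have $X-X_M=X_{[0,1]}+X_{[M,\infty)}$. Apply \eqref{eq:r1} to both terms, with $v=M^{\eps-1}$ and $y=\lambda/2$. For the first term $\tau\le1$. For the second, $\tau^2\le e^{-M^\eps}\Gamma(2\beta+1)v^{-2\beta}\le1$ when $M$ is large. So $\sup_J|X-X_M|\le\lambda$ outside an event of probability $4e^{-\lambda^2/8}$, which decays faster than every power of $M$. By \eqref{eq:X},
\[
\P(X_M\ge-\lambda\text{ on }J)\ge M^{-\theta/2+o(1)},\qquad\P(X_M\ge\lambda\text{ on }J)\le M^{-\theta/2+o(1)} .
\]
The first bound is one half of \eqref{eq:g1}. By \eqref{eq:h}, $X_M\ge-\lambda$ on $J$ implies $X_M+h\ge\lambda$ on $J$. So the second bound and \eqref{eq:cm} give the other half.

\medskip\noindent\textbf{Proof of \eqref{eq:g2}.}
Consider the three events
\[
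\big\{X_M\ge-M^\beta/\lambda\text{ on }[0,M^{\eps-1}]\big\},\quad
\big\{X_M\ge-\lambda\text{ on }J\big\},\quad
\big\{X_M(u)\ge-\tfrac12e^{-u}\text{ for all }u\ge M^{-\eps}\big\}.
\]
The first has probability at least $1/(2\lambda)$, by \eqref{eq:r2} with $v=0$ and $\tau\le M^\beta$. The second is covered by \eqref{eq:g1}. The third has probability at least $c/\lambda$ for some $c=c(\beta)>0$, by \eqref{eq:r2} with $v=M^{-\eps}$, $y=1/(2e)$ and $\tau^2\le\Var X(v)=O(\lambda^2)$.

The covariances of $X_M$ are nonnegative. Slepian's inequality, applied against three independent copies of $X_M$, shows that the intersection of the events has probability at least the product of their probabilities. This product is at least $M^{-b-2\beta\eps-o(1)}$. On the intersection, \eqref{eq:h} gives
\[
X_M(u)+h(u)\ge M^\beta e^{-Mu}-\tfrac12e^{-u}\qquad\text{for all }u\ge0 .
\]
Now \eqref{eq:cm} yields \eqref{eq:g2}. \qed

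\begin{remark}\label{rem:doa}
Let $R\equiv1$, and let $\xi_0$ be nondegenerate, centered and in the domain of attraction of the normal law, possibly with infinite variance. This is the setting of the conjecture in \cite{PS}, and (I) holds here too. At both ends take $w(m)=\sigma_m\ge1$ to be a norming sequence for the sums $\xi_1+\dots+\xi_m$. It varies regularly with index $\frac12$. Only two steps of the proof change.

First, Lemma~\ref{lem:clt} follows from Skorokhod's theorem \cite{Sk} that the partial sum process, so normed, converges to Brownian motion. Second, $\sup_m\E|(\xi_1+\dots+\xi_m)/w(m)|^{\gamma'}<\infty$ for every $\gamma'\in(0,2)$ \cite{dAG}. Fix $\gamma'\in(\max(1,\gamma),2)$. Doob's inequality then bounds $\E Z_k^{\gamma'}$ uniformly in $k$ and $M$, and this bound replaces the second moment in Step III of the upper bound.
\end{remark}

\end{document}
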